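\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ts}{\overset{2}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Homogenization of the nonlinear ionic transport equations\\ in random porous media}
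\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikeli\'c and Piatnitski \cite{MP} homogenized the O'Brien--White linearization of the stationary Stokes--Nernst--Planck--Poisson system in a random disperse porous medium. We remove the linearization. In dimensions two and three, for any number of ionic species and for data of any size, we prove existence of solutions, estimates independent of the pore size, and almost sure compactness. If all large cubes carry a net surface charge of the same sign, bounded away from zero, then every limit solves a quasilinear system whose Onsager tensor depends on the electrochemical potentials and is symmetric positive definite. For an arbitrary bounded surface charge the same law holds outside a possible depletion set. Near equilibrium this set has measure zero, the limit is unique, and the linearized theory gives it up to a quadratic error.
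\end{abstract}

\section{Introduction}

An electrolyte saturating a charged porous solid can be driven by a pressure drop, by a voltage or by a difference of concentrations, and each of these forces acts on all the fluxes. When the pores are as thin as the electrical double layer, the concentrations vary by a factor of order one inside every pore. Homogenization replaces this description by a macroscopic relation between forces and fluxes.

In this regime the rigorous results known to us concern the linearization about an equilibrium due to O'Brien \& White \cite{OW}. For periodic media, Looker \& Carnie \cite{LC} derived the effective equations formally. Allaire et al \cite{AMP} proved convergence and the positive definiteness of the Onsager tensor, and non-ideal electrolytes were treated in \cite{ABDMP}. The work closest to ours is Mikeli\'c \& Piatnitski \cite{MP}. It establishes two-scale convergence in the mean for the linearized system in a random disperse medium, with the equilibrium concentrations replaced by statistically homogeneous ones.

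Nonlinear time-dependent systems have been homogenized by Ray et al \cite{RMK} for two species and by Bhattacharya \cite{Bh} for many species without flow. In their scalings the concentrations converge strongly, so no double layer survives in the limit. Nonlinear macroscopic laws which retain the double layer have been derived formally, from an assumption or an expansion giving local equilibrium. We mention Gross \& Osterle \cite{GO} and Peters et al \cite{PRBB} for a capillary, and Moyne \& Murad \cite{MM} for clays; see also Schmuck \& Bazant \cite{SB}. In a fixed domain, steady states with large Dirichlet data were constructed by Constantin et al \cite{CIL} for two species of valences $\pm1$.

Our goal is to homogenize the nonlinear model from which \cite{MP} starts. Let $G_\ep$ be the fluid part of a domain $G\subset\R^d$, $d\in\{2,3\}$, and let $\Gamma_\ep$ be the surface of the solid grains. The dimensionless equations are
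\begin{gather}
\ep^2\Delta\bu^\ep-\nabla p^\ep=\bff+\sum_{j=1}^Nz_jn_j^\ep\nabla\Psi^\ep,\qquad \dv\bu^\ep=0\quad\text{in }G_\ep,\label{e1}\\
-\ep^2\Delta\Psi^\ep=\beta\sum_{j=1}^Nz_jn_j^\ep\quad\text{in }G_\ep,\label{e2}\\
\dv\bj_j^\ep=0,\qquad \bj_j^\ep=n_j^\ep\big(\bu^\ep-\Pe_j^{-1}\nabla\mu_j^\ep\big),\qquad \mu_j^\ep=\ln n_j^\ep+z_j\Psi^\ep\quad\text{in }G_\ep,\label{e3}\\
\bu^\ep=0,\qquad \bj_j^\ep\cdot\nu=0,\qquad \ep\nabla\Psi^\ep\cdot\nu=-\sigma\quad\text{on }\Gamma_\ep,\label{e4}\\
\bu^\ep=0,\qquad \mu_j^\ep=\mu_j^b,\qquad \Psi^\ep=\Psi^b\quad\text{on }\partial G.\label{e5}
\end{gather}
The unknowns are the velocity $\bu^\ep$, the pressure $p^\ep$, the electric potential $\Psi^\ep$ and the concentrations $n_j^\ep$. The $\mu_j^\ep$ are the electrochemical potentials, $\sigma$ is the surface charge and $\nu$ is the outer normal to $G_\ep$. The numbers $\beta$ and $\Pe_j$ are positive. The valences $z_j$ are nonzero integers, not all of the same sign. The linearized problem of \cite{MP} corresponds to small $\bff$ and $\Psi^{ext}$, with $\Psi^b=-\Psi^{ext}$, $\mu_j^b=\ln n_j^c-z_j\Psi^{ext}$ and constants $n_j^c$.

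The homogenized problem for the pressure $P^0$ and the vector $\mu^0=(\mu_1^0,\dots,\mu_N^0)$ turns out to be
\begin{equation}\label{hom}
\begin{gathered}
\cJ=(\cJ_0,\dots,\cJ_N)=-\cB(\mu^0)\,\big(\nabla P^0+\bff,\nabla\mu_1^0,\dots,\nabla\mu_N^0\big),\qquad \dv\cJ_i=0\quad\text{in }G,\\
\cJ_0\cdot\nu=0,\qquad \mu^0=\mu^b\quad\text{on }\partial G .
\end{gathered}
\end{equation}
Here $\cJ_0$ is the filtration velocity, $\cJ_1,\dots,\cJ_N$ are the ionic fluxes, and $\cB(m)$ is the Onsager tensor of the equilibrium with constant electrochemical potentials $m\in\R^N$. We prove the following for almost every realization of the medium.
\begin{itemize}
\item For data of any size, \eqref{e1}--\eqref{e5} has solutions, and all of them obey bounds independent of $\ep$. Along subsequences they converge, and the constitutive law in \eqref{hom} holds wherever $\mu^0$ is finite.
\item If the medium has a net charge of definite sign (condition {\bf Q} below), then $\mu^0\in H^1(G)^N$ and every limit solves \eqref{hom} in all of $G$. No smallness is required. This covers every constant $\sigma\neq0$ and every periodic medium with nonzero charge per cell.
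\item For every bounded $\sigma$ and data in a neighbourhood of equilibrium independent of $\ep$, the whole family converges to the small regular solution of \eqref{hom}. The homogenized solution of \cite{MP} is its first order approximation.
\end{itemize}
For large data we do not claim uniqueness. When the data are large and {\bf Q} fails, we do not know whether $\mu^0$ can be infinite on a set of positive measure.

The main difficulty is the a priori estimate. Convection destroys the maximum principle for $\mu_j^\ep$, the work done by the boundary data is superquadratic, and $\nabla n_j^\ep$ is of size $1/\ep$. We show that where $n_j^\ep$ is of a large size $\lambda$, it lies within $O(\sqrt\lambda)$ of a function whose gradient is controlled by the dissipation. This function is a truncated form of the virtual concentration of the physical literature \cite{GO,PRBB}. The error $O(\sqrt\lambda)$ is exactly critical for the energy inequality, and we gain a small factor by averaging over many levels $\lambda$, as in De Giorgi's slicing method.

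Section \ref{s2} describes the geometry, the two-scale convergence and the Poisson--Boltzmann equilibria. Section \ref{s3} contains the estimates and the existence result (Theorem \ref{th:exist}). The main result, Theorem \ref{th:main}, is proved in Section \ref{s4}. In Section \ref{s5} we separate the scales and obtain \eqref{hom} (Corollary \ref{cor:hom}). Section \ref{s6} treats data near equilibrium (Theorem \ref{th:small}).

\section{Description of the problem}\label{s2}

\subsection{The random porous medium and stochastic two-scale convergence}

Let $(\Omega,\Xi,\mathbb P)$ be a probability space with separable $L^2(\Omega)$, carrying a measurable, measure preserving, ergodic action $T$ of $\R^d$. Fix $\cF\in\Xi$. The fluid and the solid are
\[
F(\omega)=\{y\in\R^d:\ T(y)\omega\in\cF\},\qquad M(\omega)=\R^d\setminus F(\omega).
\]
We assume that there are constants $r\in(0,1/2)$ and $r_0$ such that almost surely:
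\begin{itemize}
\item[\bf R1.] $F(\omega)$ is connected and $M(\omega)$ is the union of the closures of bounded $C^2$ domains $M_l$, the grains.
\item[\bf R2.] Every grain satisfies the interior and exterior ball conditions with radius $2r$.
\item[\bf R3.] Distinct grains are at least $4r$ apart.
\item[\bf R4.] Every grain has diameter at most $r_0$.
\item[\bf R5.] Every ball of radius $r_0$ meets $M(\omega)$.
\end{itemize}
These are the hypotheses of \cite{MP}, with the curvature bound stated in the form in which it is used there, namely a tubular neighbourhood of fixed width. The surface charge at $y\in\partial F(\omega)$ is $\sigma(T(y)\omega)$, where $\sigma$ is bounded and measurable. The next condition is assumed only where we say so.
\begin{itemize}
\item[\bf Q.] There are $\ell,q_*>0$ such that almost surely $\int_{Q\cap\partial F(\omega)}\sigma\,dS\ge q_*\ell^d$ for every cube $Q=y+[0,\ell)^d$; or the same is true of $-\sigma$.
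\end{itemize}
By {\bf R2}--{\bf R5}, it holds for large $\ell$ if the total charges of the grains have one sign and are bounded away from zero. It also holds in a periodic medium with nonzero charge per cell. In both cases $\sigma$ itself may change sign.

Let $G$ be a smooth bounded domain and $0<\ep\le1$. The set $G_\ep$ is obtained from $G$ by removing those grains $\ep\overline{M_l}$ whose distance to $\R^d\setminus G$ is at least $\ep$. We put $\Gamma_\ep=\partial G_\ep\setminus\partial G$ and
\[
W^\ep=\{v\in H^1(G_\ep):\ v=0\text{ on }\partial G\},\qquad \hat Y_l=\{y:\dist(y,M_l)<r\},\qquad Y_l=\hat Y_l\setminus\overline{M_l}.
\]
The shells $Y_l$ are disjoint, connected, of bounded diameter and uniformly Lipschitz. The following standard facts therefore hold with deterministic constants; see \cite{JKO,MP}, and \cite[Section III.3]{Ga} for the divergence equation.
\begin{itemize}
\item[(G1)] For $s=1,2$, every $v\in W^{1,s}(G_\ep)$ has an extension to $G$ with $\|\nabla v\|_{L^s(G)}\le C\|\nabla v\|_{L^s(G_\ep)}$. In particular $\|v\|_{L^6}\le C\|\nabla v\|_{L^2}$ on $W^\ep$.
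\item[(G2)] For $s=1,2$ and $v\in H_0^1(G_\ep)$ we have $\|v\|_{L^s}\le C\ep\|\nabla v\|_{L^s}$.
\item[(G3)] For $s=2,3$ and $\varphi\in W^{1,s}(\hat Y_l)^d$ there is $w\in W_0^{1,s}(\hat Y_l)^d$ such that $w=\varphi$ in $M_l$, $\dv w=-|Y_l|^{-1}\int_{M_l}\dv\varphi$ in $Y_l$, and $\|w\|_{W^{1,s}}\le C\|\varphi\|_{W^{1,s}}$.
\end{itemize}

Let $\nabla_\omega=(D_1,\dots,D_d)$ be the generators of $T$ in $L^2(\Omega)$, and $H^s(\Omega)$ the associated Sobolev spaces. A function on $\Omega$ is called smooth if it is bounded together with all its derivatives. By mollification along $T$, smooth functions are dense in each $H^s(\Omega)$. The closure $\mathcal V_{\rm pot}$ of the gradients in $L^2(\Omega)^d$ is the orthogonal complement of the solenoidal fields. Let $X$ be the closure of $\mathcal V_{\rm pot}|_{\cF}$ in $L^2(\cF)^d$, and
\[
\cW=\{v\in H^1(\Omega)^d:\ \dv_\omega v=0,\quad v=0\text{ on }\Omega\setminus\cF\}.
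\]
Then $\E[v\cdot\theta]=0$ for $v\in\cW$ and $\theta\in X$. Averaging the local inequality behind (G2) gives $\E|v|^2\le C\,\E|\nabla_\omega v|^2$ on $\cW$.

\begin{lemma}\label{l:dense}
{\rm(a)} Smooth solenoidal fields are dense among the solenoidal fields of $H^s(\Omega)^d$, $s=0,1$.
{\rm(b)} $\cW\cap L^3(\Omega)^d$ is dense in $\cW$.
{\rm(c)} For each basis vector $\mathbf e^k$ there is $\varphi^k\in\cW$, bounded together with its gradient, with $\E\varphi^k=\mathbf e^k$.
\end{lemma}

\begin{proof}
(a) Let $v$ be solenoidal with $\E v=0$, and $w=(\kappa-\Delta_\omega)^{-1}v$. The skew matrix $A_{ik}=D_iw_k-D_kw_i$ lies in $H^{s+1}(\Omega)$. By the spectral theorem and ergodicity, $\dv_\omega A=-\Delta_\omega w\to v$ in $H^s$ as $\kappa\downarrow0$. Now approximate $A$ by smooth skew matrices.

(b) Given a solenoidal $v\in H^1(\Omega)^d$, subtract from its realization in every $\hat Y_l$ the field of least $H^1$ norm among those in (G3). This rule is linear and commutes with translations. It defines a bounded projection onto $\cW$. For smooth $v$ the subtracted fields are bounded in $H^1(\hat Y_l)\subset L^3(\hat Y_l)$ uniformly in $l$, so the projection of $v$ is in $L^3(\Omega)^d$. Apply (a).

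(c) Write $\mathbf e^k=\dv A$ with $A(y)$ skew and linear in $y$. Let $y_l$ be the barycentre of $M_l$, and let $\chi_l$ be a fixed smooth function of $\dist(y,M_l)$, equal to $1$ near $M_l$ and supported in $\hat Y_l$. The stationary field $\mathbf e^k-\sum_l\dv(\chi_lA(\cdot-y_l))$ has the required properties, because each term of the sum has zero integral.
\end{proof}

We use two-scale convergence along a fixed realization, introduced by Zhikov \& Piatnitski \cite{ZP}; see also Heida et al \cite{HNV}. Write $[g]_\ep(x)=g(T(x/\ep)\omega)$. Fix a countable dense subset $\cW_0\subset\cW\cap L^3(\Omega)^d$ of $\cW$ containing the $\varphi^k$. Fix also a countable set of smooth functions dense in $H^1(\Omega)$, and a countable dense set of smooth solenoidal fields. Let $\mathcal A$ be a countable $\mathbb Q$-algebra of bounded functions, dense in every $L^s(\Omega)$ with $s<\infty$, which contains:
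\begin{itemize}
\item the components of these smooth functions and fields and of the $\varphi^k$, with their first derivatives;
\item the functions $1$, $\one_\cF$, and the equilibria $\Psi_m$, $m\in\mathbb Q^N$, of Proposition \ref{p:PB} below.
\end{itemize}
Let $\Omega_0$ be a set of full measure on which the geometric assumptions hold, the realizations of $\cW_0$ are solenoidal $H^1_{\rm loc}$ fields vanishing on $M(\omega)$, and Birkhoff's theorem holds for all $g$, $|\varphi-g|^3$ and $|\nabla_\omega\varphi-g|^2$, with $\varphi\in\cW_0$ and the components of $g$ in $\mathcal A$. The set $\Omega_0$ does not depend on $\bff,\mu^b,\Psi^b$. {\it From now on $\omega\in\Omega_0$ is fixed.}

For a sequence bounded in $L^s(G)$, $1<s<\infty$, we write $v^\ep\ts v\in L^s(G\times\Omega)$ if
\[
\int_Gv^\ep\zeta\,[g]_\ep\,dx\to\int_G\zeta\,\E[vg]\,dx\qquad\text{for all }\zeta\in L^\infty(G),\ g\in\mathcal A .
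\]
By approximation, $g$ may also be a continuous function of finitely many elements of $\mathcal A$. For $\varphi\in\cW_0$ it may be a component of $\varphi$ if $s\ge3/2$, and of $\nabla_\omega\varphi$ if $s\ge2$.

\begin{proposition}\label{p:ts}
Up to subsequences, the following hold.
\begin{itemize}
\item[\rm(a)] A bounded sequence in $L^s(G)$ has a two-scale limit $v$. Moreover $v^\ep\rightharpoonup\E v$ and $\|v\|_{L^s}\le\liminf\|v^\ep\|_{L^s}$.
\item[\rm(b)] If $v^\ep\rightharpoonup v$ in $H^1(G)$, then $\nabla v^\ep\ts\nabla v+\theta$ with $\theta\in L^2(G;\mathcal V_{\rm pot})$.
\item[\rm(c)] If $v^\ep$ and $\ep\nabla v^\ep$ are bounded in $L^2(G)$, then $v^\ep\ts v\in L^2(G;H^1(\Omega))$ and $\ep\nabla v^\ep\ts\nabla_\omega v$.
\end{itemize}
\end{proposition}

\begin{proof}
We recall the usual argument \cite{ZP,HNV}. By Birkhoff's theorem, the $L^{s'}(G)$ norm of a finite sum $\sum\zeta_i[g_i]_\ep$ tends to the $L^{s'}(G\times\Omega)$ norm of $\sum\zeta_ig_i$. A diagonal extraction and Riesz's theorem give (a). For (b), integrate by parts against $\zeta[\varphi]_\ep$ with $\zeta\in C_0^\infty(G)$ and $\varphi$ smooth and solenoidal, and use Lemma \ref{l:dense}(a). For (c), integrate by parts against $\zeta[g]_\ep$ with $g$ smooth.
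\end{proof}

\subsection{Formulation in terms of the electrochemical potentials}

Put $Z=\max|z_j|$ and $\varrho(m,t)=\sum_jz_je^{m_j-z_jt}$ for $m\in\R^N$, $t\in\R$. Since $|z_j|\ge1$ and both signs occur,
\begin{equation}\label{mono}
-\partial_t\varrho(m,t)=\sum_jz_j^2e^{m_j-z_jt}\ge e^{-|m|},\qquad \varrho(m',t+s)\le\varrho(m,t)\quad\text{if }s\ge|m-m'|.
\end{equation}
For $a\in\R$ the equation $\varrho(m,t)=a$ has a unique root $t=\phi_a(m)$, which is smooth in $m$. For $\mu\in(H^1\cap L^\infty)^N$, differentiation and the Cauchy--Schwarz inequality give
\begin{equation}\label{gradphi}
|\nabla\phi_a(\mu)|^2\sum_jz_j^2c_j\le\sum_jc_j|\nabla\mu_j|^2,\qquad\text{where }c_j=e^{\mu_j-z_j\phi_a(\mu)}.
\end{equation}

We omit the superscript $\ep$ when $\ep$ is fixed, and set
\[
n_j=e^{\mu_j-z_j\Psi},\qquad S=\sum_jn_j,\qquad \rho=\varrho(\mu,\Psi),\qquad P=p-S,\qquad \bg=\sum_jn_j\nabla\mu_j .
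\]
Since $\bg=\nabla S+\rho\nabla\Psi$, the momentum equation becomes
\begin{equation}\label{stokes}
-\ep^2\Delta\bu+\nabla P+\bff+\bg=0 .
\end{equation}
We assume that $\bff\in L^2(G)^d$ and that $\mu^b,\Psi^b$ are Lipschitz on $\overline G$. A {\it solution} is a weak solution of \eqref{stokes} and \eqref{e2}--\eqref{e5} with $\bu\in H_0^1(G_\ep)^d$ solenoidal, $P\in L^2(G_\ep)$ and $\mu_j,\Psi\in H^1(G_\ep)\cap L^\infty(G_\ep)$. No uniformity in $\ep$ is part of this definition. The fields $\bu$, $n_j$, $\bj_j$ and $\bg$ are extended by zero to $G$.

Constants $C,c$ may depend on $G$, on the parameters of the medium and of the equations, and on upper bounds for the norms of the data. They do not depend on $\ep$, $\omega$ or the solution.

The dissipation and its density are
\[
\cD=\int_{G_\ep}D\,dx,\qquad D=\ep^2|\nabla\bu|^2+\sum_j\Pe_j^{-1}n_j|\nabla\mu_j|^2 .
\]
Let $\mu_j^*\in\mu_j^b+W^\ep$ be arbitrary. Testing \eqref{stokes} with $\bu$ and \eqref{e3} with $\mu_j-\mu_j^*$ gives the energy identity
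\begin{equation}\label{energy}
\cD=-\int_{G_\ep}\bff\cdot\bu\,dx-\sum_j\int_{G_\ep}\bj_j\cdot\nabla\mu_j^*\,dx .
\end{equation}

\subsection{Poisson--Boltzmann equilibria in the random geometry}

The surface charge is lifted by the auxiliary problem of \cite{MP}, into which we insert a parameter.

\begin{lemma}\label{l:V}
For $\lambda>0$ let $V_\lambda\in W^\ep$ solve $-\ep^2\Delta V_\lambda+\lambda V_\lambda=0$ in $G_\ep$ and $\ep\nabla V_\lambda\cdot\nu=-\sigma$ on $\Gamma_\ep$. There is $C_0\ge1$, independent of $\lambda$, such that $|V_\lambda|\le C_0\max(\lambda^{-1/2},\lambda^{-1})$.
\end{lemma}

\begin{proof}
Work in the variable $y=x/\ep$. Take $0\le h\in C^2[0,\infty)$ with $h'(0)=-\sup|\sigma|$ and $h=0$ on $[r,\infty)$. For $\lambda\ge1$ let $b_\lambda(y)=\lambda^{-1/2}h(\lambda^{1/2}\dist(y,\ep^{-1}\Gamma_\ep))$. Then $\partial_\nu b_\lambda=\sup|\sigma|$ on the grains and $|\Delta b_\lambda|\le C\lambda^{1/2}$. The maximum principle gives $|V_\lambda|\le b_\lambda+C\lambda^{-1/2}$. For $\lambda<1$ use the barrier $b_1+C/\lambda$.
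\end{proof}

We shall use the following comparison inequality several times. Let $\Psi,\Psi'$ be bounded solutions of $-\ep^2\Delta\Psi=\beta\varrho(\mu,\Psi)$ and $-\ep^2\Delta\Psi'=\beta\varrho(\mu',\Psi')$ with the same Neumann data. Let $\zeta\in H^1\cap L^\infty$ be such that $\zeta^2(\Psi-\Psi')$ is a test function for both equations. If $|\mu-\mu'|\le s$ and $|\mu'|\le R$ on $\{\zeta\ne0\}$, then
\begin{equation}\label{compare}
\beta e^{-R}\int\zeta^2w^2\le\ep^2\int w^2|\nabla\zeta|^2,\qquad w=(|\Psi-\Psi'|-s)_+ .
\end{equation}
To see this, test the difference of the equations with $\zeta^2w\,\mathrm{sgn}(\Psi-\Psi')$, and use \eqref{mono} and Young's inequality.

\begin{proposition}\label{p:PB}
{\rm(a)} For $\mu\in L^\infty(G_\ep)^N$, the equation $-\ep^2\Delta\Psi=\beta\varrho(\mu,\Psi)$, with the conditions on $\Psi$ in \eqref{e4}--\eqref{e5}, has a unique solution in $H^1\cap L^\infty$. The map $\mu\mapsto\Psi$ is $1$-Lipschitz in $L^\infty$.

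{\rm(b)} For $m\in\R^N$, the problem
\[
-\Delta\Psi=\beta\varrho(m,\Psi)\quad\text{in }F(\omega),\qquad \nabla\Psi\cdot\nu=-\sigma\quad\text{on }\partial F(\omega)
\]
has a unique bounded solution. It has the form $\Psi_m(T(y)\omega)$ with $\Psi_m$ bounded, and $|\Psi_m-\Psi_{m'}|\le|m-m'|$.
\end{proposition}

\begin{proof}
Since $\varrho(m,t)\to\mp\infty$ as $t\to\pm\infty$, the functions $\pm(b_1+C)$ are super- and subsolutions for large $C$. This gives existence in (a). In (b), define $b_1$ using all the grains, solve in $F(\omega)\cap\{|y|<k\}$ with zero data for $|y|=k$, and let $k\to\infty$ using the local energy bounds. Uniqueness and the Lipschitz bounds follow from \eqref{compare}, with $\zeta=1$ in (a), and in (b) with compactly supported approximations of $\zeta=e^{-\kappa|y|}$, $\kappa$ small. Uniqueness implies stationarity.
\end{proof}

We set $\Psi_m=0$ outside $\cF$, and $n_{j,m}=\one_\cF\,e^{m_j-z_j\Psi_m}$.

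\section{A priori estimates and existence}\label{s3}

Put $L=3+2/\beta$. Fix $\lambda_0\ge1$ so large that $\rho^2+S\le\lambda_0$ on $\partial G$ and $Z(L+1)C_0\lambda_0^{-1/2}\le\ln2$. Given a solution and $\lambda\ge\lambda_0$, set
\[
\tau=C_0\lambda^{-1/2},\qquad K=(1+C_0/\beta)\lambda^{1/2},\qquad \tilde\Psi=\Psi-V_\lambda,\qquad w_\pm=\big(\pm\varrho(\mu,\tilde\Psi\pm\tau)-K\big)_+ .
\]
By Lemma \ref{l:V}, $|\tilde\Psi-\Psi|\le\tau$. Hence
\begin{equation}\label{half}
\tfrac12n_j\le e^{\mu_j-z_j(\tilde\Psi+t)}\le2n_j\qquad\text{for }|t|\le L\tau .
\end{equation}
In the next two lemmas the constants do not depend on $\lambda$. The first says that where the charge density is too large to be produced by the double layer, the dissipation controls the electric field.

\begin{lemma}\label{l:charge}
We have $S\ge\lambda^{1/2}/Z$ on $\{w_\pm>0\}$, and
\[
\int_{\{w_\pm>0\}}S|\nabla\tilde\Psi|^2+\frac1{\ep^2}\int_{G_\ep}w_\pm\le C\int_{\{w_\pm>0\}}D .
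\]
\end{lemma}

\begin{proof}
We treat $w_+$; the other case is symmetric. On $\{w_+>0\}$, monotonicity gives $\rho\ge\varrho(\mu,\tilde\Psi+\tau)>K$. This proves the first claim and shows that $w_+\in W^\ep$. It also shows that $\beta\rho+\lambda V_\lambda\ge\beta K-C_0\lambda^{1/2}\ge\beta$ on that set.

Now $-\ep^2\Delta\tilde\Psi=\beta\rho+\lambda V_\lambda$, with a homogeneous Neumann condition on $\Gamma_\ep$. Therefore
\[
\beta\int w_+\le\ep^2\int\nabla\tilde\Psi\cdot\nabla w_+=\ep^2\int_{\{w_+>0\}}\sum_je^{\mu_j-z_j(\tilde\Psi+\tau)}\big(z_j\nabla\mu_j\cdot\nabla\tilde\Psi-z_j^2|\nabla\tilde\Psi|^2\big).
\]
Young's inequality and \eqref{half} complete the proof.
\end{proof}

\begin{lemma}\label{l:virtual}
For every $\lambda\ge\lambda_0$ there are functions $c_j^\lambda\in H^1(G_\ep)$ such that
\begin{gather}
\tfrac12n_j\le c_j^\lambda\le2n_j,\qquad |c_j^\lambda-n_j|\le C\lambda^{-1/2}n_j,\label{v1}\\
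\int_{\{S\ge\lambda\}}\Big|\nabla\sqrt{c_j^\lambda}\Big|^2\le C\int_{\{S\ge\lambda^{1/2}/Z\}}D.\label{v2}
\end{gather}
Moreover,
\begin{equation}\label{v3}
\|(n_j-8\lambda)_+\|_{L^3(G_\ep)}\le C\int_{\{S\ge\lambda^{1/2}/Z\}}D .
\end{equation}
\end{lemma}

\begin{proof}
We truncate the potential $\phi_0(\mu)$ at which the electrolyte would be neutral:
\[
\phi=\max\big\{\tilde\Psi-L\tau,\ \min\{\phi_0(\mu),\ \tilde\Psi+L\tau\}\big\},\qquad c_j^\lambda=e^{\mu_j-z_j\phi}.
\]
Then $|\phi-\Psi|\le(L+1)\tau$, which gives \eqref{v1}. Where $\phi=\phi_0(\mu)$, \eqref{gradphi} and \eqref{half} give $S|\nabla\phi|^2\le CD$.

Consider the set where $\phi_0(\mu)>\tilde\Psi+L\tau$ and $S\ge\lambda$. There $\nabla\phi=\nabla\tilde\Psi$ and $\varrho(\mu,\tilde\Psi+L\tau)>0$. By \eqref{mono} and \eqref{half},
\[
\varrho(\mu,\tilde\Psi+\tau)>\tfrac12(L-1)\tau S\ge(1+1/\beta)C_0\lambda^{1/2}\ge K .
\]
So this set lies in $\{w_+>0\}$. Likewise, the set where $\phi_0(\mu)<\tilde\Psi-L\tau$ and $S\ge\lambda$ lies in $\{w_->0\}$. Since $|\nabla(c_j^\lambda)^{1/2}|^2\le C(D+S|\nabla\phi|^2)$, Lemma \ref{l:charge} yields \eqref{v2}.

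Finally, $v=((c_j^\lambda)^{1/2}-(2\lambda)^{1/2})_+$ belongs to $W^\ep$, vanishes where $S<\lambda$, and satisfies $n_j\le4v^2+8\lambda$. Thus \eqref{v3} follows from \eqref{v2} and (G1).
\end{proof}

\begin{theorem}\label{th:exist}
Assume {\bf R1}--{\bf R5}. For all data and every $\ep\in(0,1]$, problem \eqref{e1}--\eqref{e5} has a solution. Every solution satisfies
\begin{equation}\label{apriori}
\cD+\|\bu\|_{L^2}+\|\bg\|_{L^{3/2}}+\sum_j\big(\|n_j\|_{L^3}+\|\bj_j\|_{L^{6/5}}\big)\le C .
\end{equation}
\end{theorem}

\begin{proof}
\underline{Step 1: the estimate.} By (G2), $\|\bu\|_{L^2}^2\le C\cD$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $k=1,\dots,k_0$ put
\[
\lambda_k=8^k\lambda_0,\qquad c_{jk}=c_j^{\lambda_k},\qquad \chi_{jk}=\chi(c_{jk}/\lambda_k),\qquad A_{jk}=\{\lambda_k\le n_j\le6\lambda_k\}.
\]
For fixed $j$ the sets $A_{jk}$ are disjoint. By \eqref{v1}, $\chi_{jk}=1$ on $\partial G$, $\chi_{jk}=0$ where $n_j>6\lambda_k$, and $\nabla\chi_{jk}=0$ outside $A_{jk}$. By \eqref{v1}--\eqref{v2},
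\begin{equation}\label{slice}
\lambda_k\int|\nabla\chi_{jk}|^2\le C\cD,\qquad |\bj_j-c_{jk}\bu|\le C\lambda_k^{1/2}\big(|\bu|+D^{1/2}\big)\quad\text{on }A_{jk},
\end{equation}
with $C$ independent of $k$. Write
\[
\int\bj_j\cdot\nabla(\chi_{jk}\mu_j^b)=\int\chi_{jk}\,\bj_j\cdot\nabla\mu_j^b+\int\mu_j^b\,c_{jk}\,\bu\cdot\nabla\chi_{jk}+\int\mu_j^b\,(\bj_j-c_{jk}\bu)\cdot\nabla\chi_{jk}.
\]
The first integral on the right is bounded by $C\lambda_k\cD^{1/2}$. In the second, $c_{jk}\nabla\chi_{jk}=\lambda_k\nabla\Theta(c_{jk}/\lambda_k)$ with the bounded function $\Theta(t)=\int_0^ts\chi'(s)\,ds$. Since $\bu$ is solenoidal and vanishes on $\partial G_\ep$, this integral equals $-\lambda_k\int\Theta(c_{jk}/\lambda_k)\,\bu\cdot\nabla\mu_j^b$. So it is also bounded by $C\lambda_k\cD^{1/2}$. By \eqref{slice}, the third is bounded by
\[
C\cD^{1/2}\Big(\int_{A_{jk}}\big(|\bu|^2+D\big)\Big)^{1/2}.
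\]
By disjointness and the Cauchy--Schwarz inequality, the sum over $k$ of these last bounds is at most $Ck_0^{1/2}\cD$. Using \eqref{energy} with $\mu_j^*=k_0^{-1}\sum_k\chi_{jk}\mu_j^b$, we obtain
\[
\cD\le C\lambda_{k_0}\cD^{1/2}+Ck_0^{-1/2}\cD,
\]
with $C$ independent of $k_0$. A fixed large $k_0$ gives $\cD\le C$. The rest of \eqref{apriori} follows from \eqref{v3} and H\"older's inequality.

\underline{Step 2: a compact map.} Fix $\ep$. Given $\hat\mu\in C(\overline{G_\ep})^N$, let $\hat\Psi$ be provided by Proposition \ref{p:PB}(a), and let $\hat n_j=e^{\hat\mu_j-z_j\hat\Psi}$. Solve the linear system
\[
-\ep^2\Delta\bu+\nabla P+\bff+\sum_j\hat n_j\nabla\mu_j=0,\qquad\dv\bu=0,\qquad \dv\big(\hat n_j(\bu-\Pe_j^{-1}\nabla\mu_j)\big)=0,
\]
with the conditions on the velocity, the fluxes and $\mu$ in \eqref{e4}--\eqref{e5}. As in \cite{AMP,MP}, the coupling is skew and the Lax--Milgram lemma applies. The solution depends continuously in $H^1$ on $\hat\mu$, and it is bounded when $\hat\mu$ is. Since $\bu\in L^6$ and $6>d$, the De Giorgi--Nash estimate (\cite[Chapter 8]{GT}, with a reflection at $\Gamma_\ep$) bounds $\mu$ in a H\"older space. Hence $\mathcal T\hat\mu=\mu$ defines a continuous compact map of $C(\overline{G_\ep})^N$.

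\underline{Step 3: the fixed point.} By Schaefer's theorem it suffices to bound the solutions of $\mu=t\mathcal T\mu$, $0\le t\le1$. Such a $\mu$ corresponds to a solution of the nonlinear problem with data $(t\bff,t\mu^b,\Psi^b)$. By Step 1, $\|\rho\|_{L^3}+\|\bu\|_{L^6}\le C_\ep$, and then \eqref{e2} gives $\|\Psi\|_{L^\infty}\le C_\ep$.

For $k\ge\|\mu^b\|_{L^\infty}$ let $A_k=\{|\mu_j|>k\}$. Testing \eqref{e3} with $(e^{-k}-e^{-\mu_j})_+-(e^{-\mu_j}-e^k)_+$ gives
\[
\int_{A_k}e^{-z_j\Psi}(\nabla\mu_j-\Pe_j\bu)\cdot\nabla\mu_j=0 .
\]
Thus $\|\nabla(|\mu_j|-k)_+\|_{L^2}\le C_\ep|A_k|^{1/3}$, and (G1) yields $|A_h|\le C_\ep(h-k)^{-6}|A_k|^2$ for $h>k$. Stampacchia's iteration \cite{St} gives $\|\mu_j\|_{L^\infty}\le C_\ep$.
\end{proof}

\section{Homogenization}\label{s4}

Following Tartar \cite{Ta} and Lipton \& Avellaneda \cite{LA}, we extend $P^\ep$ into each removed grain $\ep M_l$ by its mean over $\ep Y_l$. The extension $\tilde P^\ep$ is normalized by $\int_G\tilde P^\ep=0$.

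\begin{lemma}\label{l:press}
The family $\tilde P^\ep$ is bounded in $L^{3/2}(G)$. Every sequence with $\ep\to0$ has a subsequence converging strongly in $L^{3/2}(G)$ to an element of $W^{1,3/2}(G)$.
\end{lemma}

\begin{proof}
Given $\varphi\in W_0^{1,3}(G)^d$, subtract from it the rescaled fields of (G3). The result $\varphi_\ep\in W_0^{1,3}(G_\ep)^d$ satisfies $\int_{G_\ep}P^\ep\dv\varphi_\ep=\int_G\tilde P^\ep\dv\varphi$. Testing \eqref{stokes} with $\varphi_\ep$ and using \eqref{apriori}, we get
\[
\Big|\int_G\tilde P^\ep\dv\varphi\Big|\le C\big(\|\varphi\|_{L^3}+\ep\|\nabla\varphi\|_{L^3}\big).
\]
The divergence has a bounded linear right inverse from the mean zero functions of $L^3(G)$ to $W_0^{1,3}(G)^d$. Hence $\tilde P^\ep$ is bounded in $L^{3/2}$, and its weak limits have gradients in $L^{3/2}$. If $h^\ep\rightharpoonup0$ in $L^3(G)$ with zero means, the corresponding fields tend to zero in $L^3$ by Rellich's theorem, so $\int\tilde P^\ep h^\ep\to0$. By duality, the weak convergence is strong.
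\end{proof}

The two-scale limit is described by the following auxiliary problem. Given $m\in\R^N$ and $\xi=(\xi_0,\dots,\xi_N)\in(\R^d)^{N+1}$, find $v\in\cW$ and $\theta_1,\dots,\theta_N\in X$ such that
\begin{equation}\label{cell}
\begin{aligned}
&\E\Big[\nabla_\omega v:\nabla_\omega\varphi+\Big(\xi_0+\sum_jn_{j,m}(\xi_j+\theta_j)\Big)\cdot\varphi\Big]=0&&\text{for all }\varphi\in\cW,\\
&\E\Big[n_{j,m}\big(v-\Pe_j^{-1}(\xi_j+\theta_j)\big)\cdot\vartheta\Big]=0&&\text{for all }\vartheta\in X,\ j=1,\dots,N.
\end{aligned}
\end{equation}

Estimate \eqref{apriori} does not bound $\mu^\ep$, so at first we let its limit take values in the one-point compactification $\R^N\cup\{\infty\}$, metrized as a sphere. Let $\mathcal L$ be the class of Lipschitz functions on $\R^N$ which are constant outside a compact set. If $H(\mu^0)\in H^1(G)$ for all $H\in\mathcal L$, we define $\nabla\mu^0$ on $\{|\mu^0|<R\}$ as $\nabla H(\mu^0)$, where $H(m)=m$ for $|m|\le R$. Convergence {\it in measure on $G_\ep$} means that, for every $s>0$, the measure of the subset of $G_\ep$ where the distance exceeds $s$ tends to zero.

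\begin{theorem}\label{th:main}
Assume {\bf R1}--{\bf R5} and let $\omega\in\Omega_0$. Take arbitrary data, a sequence $\ep\to0$ and any solutions of \eqref{e1}--\eqref{e5}. There are a subsequence and functions
\[
P^0\in W^{1,3/2}(G),\qquad \mu^0:G\to\R^N\cup\{\infty\},\qquad \bu^0\in L^2(G;\cW),\qquad \bj_j^0\in L^{6/5}(G\times\Omega)^d
\]
with the following properties, where $\cN=\{\mu^0=\infty\}$ is the depletion set.
\begin{itemize}
\item[\rm(i)] $\tilde P^\ep\to P^0$ in $L^{3/2}(G)$, $\mu^\ep\to\mu^0$ in measure on $G_\ep$, and
\[
\bu^\ep\ts\bu^0,\qquad \ep\nabla\bu^\ep\ts\nabla_\omega\bu^0,\qquad \bj_j^\ep\ts\bj_j^0 .
\]
\item[\rm(ii)] $\dv\E\bu^0=\dv\E\bj_j^0=0$ in $G$, $\E\bu^0\cdot\nu=0$ on $\partial G$, and $H(\mu^0)-H(\mu^b)\in H_0^1(G)$ for all $H\in\mathcal L$.
\item[\rm(iii)] $\Psi^\ep(x)-\Psi_{\mu^0(x)}(T(x/\ep)\omega)\to0$ in measure on $G_\ep\setminus\cN$. For a.e.\ $x\in G\setminus\cN$,
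\[
\bu^0(x,\cdot)=v,\qquad \bj_j^0(x,\cdot)=n_{j,m}\big(v-\Pe_j^{-1}(\xi_j+\theta_j)\big),
\]
where $(v,\theta)$ solves \eqref{cell} with $m=\mu^0(x)$ and $\xi=(\nabla P^0+\bff,\nabla\mu^0)(x)$.
\item[\rm(iv)] If {\bf Q} holds, then $|\cN|=0$ and $\mu^0\in\mu^b+H_0^1(G)^N$.
\end{itemize}
\end{theorem}

We divide the proof into several lemmas, and begin with a cutoff. Use the notation of Lemma \ref{l:charge} with $\lambda=\lambda_0$. Given $R>0$, choose $R'\ge\|\Psi^b\|_{L^\infty}$ so large that $|\mu^\ep|\le R$ and $|\tilde\Psi^\ep|\ge R'$ imply $w_++w_-\ge1$. Let $\eta_R^\ep=\min\{1,(R'+1-|\tilde\Psi^\ep|)_+\}$. Lemma \ref{l:charge} and \eqref{apriori} give
\begin{equation}\label{cut}
\big|\{|\mu^\ep|\le R,\ \eta_R^\ep\ne1\}\big|\le C\ep^2,\qquad \int_{\{|\mu^\ep|\le R\}}|\nabla\eta_R^\ep|^2\le C .
\end{equation}
On $\{|\mu^\ep|\le R,\ \eta_R^\ep>0\}$ the potential $\Psi^\ep$ is bounded and the $n_j^\ep$ are bounded below, uniformly in $\ep$. Hence, for Lipschitz $H$ supported in $\{|m|\le R\}$, the functions $\eta_R^\ep H(\mu^\ep)$ are bounded in $H^1(G_\ep)$. Their extensions by (G1), denoted $H^\ep$, are bounded in $H^1(G)$ and equal $H(\mu^b)$ on $\partial G$.

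\begin{lemma}\label{l:comp}
Along a subsequence, $\mu^\ep$ converges in measure on $G_\ep$ to some $\mu^0:G\to\R^N\cup\{\infty\}$, and $H^\ep\rightharpoonup H(\mu^0)$ in $H^1(G)$ for every compactly supported Lipschitz $H$. For all $m\in\R^N$ and $s>0$,
\begin{equation}\label{loceq}
\big|\{x\in G_\ep:\ |\mu^0-m|\le s,\ |\Psi^\ep-[\Psi_m]_\ep|>4s\}\big|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\iota$ be a homeomorphism of $\R^N\cup\{\infty\}$ onto a sphere in $\R^{N+1}$ with $\iota(\infty)=0$. It is a uniform limit of compactly supported Lipschitz maps $H_k$. Along a diagonal subsequence, $H_k^\ep\to h_k$ in $L^2(G)$ for every $k$. Since $\one_{G_\ep}$ converges weakly-$*$ to $\mathbb P(\cF)>0$, \eqref{cut} gives
\[
\mathbb P(\cF)\,\|h_k-h_l\|_{L^2(G)}^2=\lim_{\ep\to0}\|H_k(\mu^\ep)-H_l(\mu^\ep)\|_{L^2(G_\ep)}^2 .
\]
So $h_k\to h$ in $L^2(G)$ and $\|\iota(\mu^\ep)-h\|_{L^2(G_\ep)}\to0$. The same weak-$*$ convergence shows that $h$ takes values in the sphere and that, with $\mu^0=\iota^{-1}(h)$, every cluster point of $H^\ep$ equals $H(\mu^0)$.

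For \eqref{loceq}, take $H$ equal to $1$ within distance $2s$ of $m$ and vanishing beyond distance $3s$. Let $\zeta\in C_0^\infty(G)$. For small $\ep$, the sets $G_\ep$ and $\ep F(\omega)$ coincide near the support of $\zeta$. Apply \eqref{compare} to $\Psi^\ep$ and $[\Psi_m]_\ep$ with the cutoff $\zeta H^\ep$. Both potentials are uniformly bounded where the cutoff is nonzero, so
\[
\int_{G_\ep}(\zeta H^\ep)^2\big(|\Psi^\ep-[\Psi_m]_\ep|-3s\big)_+^2=O(\ep^2).
\]
On $G_\ep\cap\{|\mu^0-m|\le s\}$ we have $H^\ep=1$ outside a set of vanishing measure. As $\zeta$ is arbitrary, \eqref{loceq} follows.
\end{proof}

Let $B\subset\R^N$ be an open ball with $|\{\mu^0\in\partial B\}|=0$. For a given centre this excludes only countably many radii. Take $R$ with $\overline B\subset\{|m|<R\}$, and put
\begin{equation}\label{sets}
E=\{x\in G:\ \mu^0\in B\},\qquad E_\ep=\{x\in G_\ep:\ \mu^\ep\in B,\ \eta_R^\ep=1\}.
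\end{equation}
By \eqref{cut} and Lemma \ref{l:comp}, the symmetric difference of $E_\ep$ and $E\cap G_\ep$ has vanishing measure.

\begin{lemma}\label{l:prod}
If $b$ is continuous on $\R^N\times\R$, and $v^\ep\ts v$ with $v^\ep$ bounded in $L^2(G)$, then
\[
\one_{E_\ep}\,b(\mu^\ep,\Psi^\ep)\,v^\ep\ts\one_E\one_\cF\,b(\mu^0,\Psi_{\mu^0})\,v .
\]
\end{lemma}

\begin{proof}
Given $s>0$, split $E$ into finitely many sets $E^i$ on which $|\mu^0-m^i|\le s$, with $m^i\in\mathbb Q^N$. The functions $\one_{E_\ep}b(\mu^\ep,\Psi^\ep)$ and $\sum_i\one_{E^i}[\one_\cF b(m^i,\Psi_{m^i})]_\ep$ are uniformly bounded. By Lemma \ref{l:comp}, outside a set of vanishing measure their difference is bounded by a quantity which tends to zero with $s$. The second function may be used as a factor of a two-scale test function. Let $\ep\to0$, and then $s\to0$ using $|\Psi_m-\Psi_{m'}|\le|m-m'|$.
\end{proof}

The next two lemmas exclude depletion. Since the system is invariant under a simultaneous change of sign of $z_j$, $\Psi$, $\Psi^b$ and $\sigma$, we may assume the first alternative in {\bf Q}. We first convert the surface charge into a volume charge of strict sign.

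\begin{lemma}\label{l:U}
Assume {\bf Q}. There are $\lambda,k>0$, independent of $\ep$, such that the solution of
\[
-\ep^2\Delta U+\lambda U=0\ \text{ in }G_\ep,\qquad \ep\nabla U\cdot\nu=\sigma\ \text{ on }\Gamma_\ep,\qquad U=k\ \text{ on }\partial G
\]
satisfies $1\le U\le C$.
\end{lemma}

\begin{proof}
Work in $O=\ep^{-1}G_\ep$, with $\Gamma=\ep^{-1}\Gamma_\ep$. We claim that every nonnegative $\varphi\in H^1(O)$ vanishing on the outer boundary satisfies
\begin{equation}\label{avg}
\int_\Gamma\sigma\varphi\,dS\ge q_*\int_O\varphi-C\int_O|\nabla\varphi| .
\end{equation}
Extend $\varphi$ by (G1) with $s=1$, take the positive part, and extend by zero outside $\ep^{-1}G$. Tile $\R^d$ by cubes $Q$ of side $\ell$. Let $\varphi_Q$ be the mean over $Q$, and $Q^*$ a concentric cube of large fixed side. The trace and Poincar\'e inequalities give $\int_{Q\cap\Gamma}|\varphi-\varphi_Q|\,dS\le C\int_{Q^*}|\nabla\varphi|$. If $Q\cap\Gamma=Q\cap\partial F(\omega)$, then $\varphi_Q\int_{Q\cap\Gamma}\sigma\,dS\ge q_*\int_Q\varphi$ by {\bf Q}. Any other cube lies within bounded distance of the exterior of $\ep^{-1}G$. Then $\varphi$ vanishes on a fixed fraction of $Q^*$, and $\varphi_Q\le C\int_{Q^*}|\nabla\varphi|$. Summation proves \eqref{avg}.

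Let $\lambda<1$ and $k=q_*/(2\lambda)$. By Lemma \ref{l:V} and the maximum principle, $|U|\le k+C_0/\lambda$. In particular $\kappa=\sup(k-U)_+$ is finite. We bound $\kappa$ by a constant independent of $\lambda$. For $y_0\in\R^d$ and $t\ge0$ put
\[
\varphi=(k-U-|y-y_0|-t)_+,\qquad I(t)=\int_O\varphi,\qquad a(t)=|\{\varphi>0\}|=-I'(t).
\]
We have $\lambda U\varphi\le q_*\varphi/2$ and $\nabla U\cdot\nabla\varphi\le-|\nabla\varphi|^2+|\nabla\varphi|$. Testing the equation with $\varphi$ and using \eqref{avg}, we find
\[
\int_O|\nabla\varphi|^2+\frac{q_*}2I\le C\int_O|\nabla\varphi|\le Ca^{1/2}\|\nabla\varphi\|_{L^2(O)} .
\]
Hence $I+\int_O|\nabla\varphi|\le Ca$. The Sobolev inequality in $W^{1,1}(\R^d)$ then gives $I\le Ca^{1+1/d}$ as well. Thus
\[
-I'\ge c\max\{I,\,I^{d/(d+1)}\},\qquad I(0)\le C\kappa^{d+1},
\]
and $I(t)=0$ for $t\ge C\ln(2+\kappa)$. Since $y_0$ is arbitrary, $\kappa\le C\ln(2+\kappa)$. So $\kappa\le C_1$ with $C_1$ independent of $\lambda$ and $\ep$. Choose $\lambda$ so that $k\ge C_1+1$.
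\end{proof}

\begin{lemma}\label{l:log}
Assume {\bf Q}. There are $\eta^\ep\in1+W^\ep$ with $0\le\eta^\ep\le1$ such that
\[
|\{\eta^\ep\ne1\}|\le C\ep^2,\qquad \int_{G_\ep}\big(|\nabla\eta^\ep|^2+(\eta^\ep)^2|\nabla\mu^\ep|^2\big)\le C .
\]
\end{lemma}

\begin{proof}
Let $q=\lambda U/\beta$. By Lemma \ref{l:U}, $2q_0\le q\le q_1$ with constants $q_0,q_1>0$. The function $\Psi+U$ solves $-\ep^2\Delta(\Psi+U)=\beta(\rho-q)$, with a homogeneous Neumann condition on $\Gamma_\ep$. Put
\[
\phi=\phi_{q_0}(\mu),\qquad c_j=e^{\mu_j-z_j\phi},\qquad \psi=\Psi+U-\phi .
\]
For $t\ge0$ we have $\varrho(\mu,\phi+t)\le q_0$ and, comparing term by term, $\varrho(\mu,\phi-t)\ge e^tq_0$. So there is a constant $L_1$ such that $|\psi|\le L_1$ on $\partial G$ and
\[
(\rho-q)\,\mathrm{sgn}\,\psi\le-q_0\qquad\text{on }\{|\psi|>L_1\}.
\]
On $\{|\psi|\le L_1+2\}$ the ratios $n_j/c_j$ are bounded above and below. Since $\sum z_j^2c_j\ge q_0$, \eqref{gradphi} gives $|\nabla\phi|^2\le CD$ on that set.

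Test the equation for $\Psi+U=\psi+\phi$ with $h=\mathrm{sgn}\,\psi\,\min\{(|\psi|-L_1)_+,2\}$. Young's inequality yields
\[
\int_{\{L_1<|\psi|<L_1+2\}}|\nabla\psi|^2+\frac1{\ep^2}\int|h|\le C\int_{\{|\psi|<L_1+2\}}|\nabla\phi|^2\le C .
\]
Therefore $\eta=\min\{1,(L_1+2-|\psi|)_+\}$ satisfies $|\{\eta\ne1\}|\le C\ep^2$ and $\int|\nabla\eta|^2\le C$.

It remains to prove a logarithmic estimate of Moser's type. Let $\kappa>0$ be a lower bound for $c_j$ on $\partial G$. On $\{c_j\ge\kappa\}$ we have $\eta^2|\nabla\mu_j|^2\le CD$. Testing \eqref{e3} with $\eta^2(c_j^{-1}-\kappa^{-1})_+$ gives
\[
\int_{\{c_j<\kappa\}}\eta^2\frac{n_j}{c_j}(\nabla\mu_j-\Pe_j\bu)\cdot(\nabla\mu_j-z_j\nabla\phi)\le C\int_{\{c_j<\kappa\}}\eta\,|\nabla\mu_j-\Pe_j\bu|\,|\nabla\eta| .
\]
Hence $\int_{\{c_j<\kappa\}}\eta^2|\nabla\mu_j|^2\le C\int(|\bu|^2+\eta^2|\nabla\phi|^2+|\nabla\eta|^2)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
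Part (i) follows from \eqref{apriori}, Proposition \ref{p:ts} and Lemmas \ref{l:press} and \ref{l:comp}. We have $\bu^0(x,\cdot)\in\cW$ because $\bu^\ep$ is solenoidal and vanishes on $\ep M(\omega)$ outside a boundary strip of width $C\ep$. We may also assume that $\bg^\ep\ts\bg^0\in L^{3/2}(G\times\Omega)^d$. Part (ii) follows from the weak convergence of $\bu^\ep$, $\bj_j^\ep$ and $H^\ep$. The first claim in (iii) follows from \eqref{loceq} and Proposition \ref{p:PB}(b), by covering bounded subsets of $\R^N$ with small balls.

Test \eqref{stokes} with $\zeta[\varphi]_\ep$, where $\zeta\in C_0^\infty(G)$ and $\varphi\in\cW_0$. The pressure term is $-\int\tilde P^\ep\nabla\zeta\cdot[\varphi]_\ep$. It converges because $\tilde P^\ep\to P^0$ in $L^{3/2}$ and $[\varphi]_\ep\rightharpoonup\E\varphi$ in $L^3$. Test \eqref{e3} with $\ep\zeta[g]_\ep$, where $g$ is in the chosen countable set of smooth functions. In the limit, for a.e.\ $x\in G$ and all such $\varphi$ and $g$,
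\begin{equation}\label{lim}
\E\big[\nabla_\omega\bu^0:\nabla_\omega\varphi+(\nabla P^0+\bff+\bg^0)\cdot\varphi\big]=0,\qquad \E[\bj_j^0\cdot\nabla_\omega g]=0 .
\end{equation}

We identify $\bg^0$ and $\bj_j^0$ on a set $E$ as in \eqref{sets}. Take a Lipschitz map $H$ supported in $\{|m|\le R\}$ with $H(m)=m$ on $B$. Then $\nabla\mu^\ep=\nabla H^\ep$ a.e.\ on $E_\ep$. Along a further subsequence, $\nabla H^\ep\ts\nabla H(\mu^0)+\theta$ with $\theta_j\in L^2(G;\mathcal V_{\rm pot})$. By equi-integrability, $(\one_E-\one_{E_\ep})\bg^\ep$ and $(\one_E-\one_{E_\ep})\bj_j^\ep$ tend to zero in $L^1$. Lemma \ref{l:prod} therefore gives
\[
\bg^0=\sum_jn_{j,\mu^0}(\nabla\mu_j^0+\theta_j),\qquad \bj_j^0=n_{j,\mu^0}\big(\bu^0-\Pe_j^{-1}(\nabla\mu_j^0+\theta_j)\big)\qquad\text{on }E\times\Omega .
\]
For a.e.\ $x\in E$ these fields are in $L^2(\Omega)^d$, so \eqref{lim} extends by density to \eqref{cell}. Countably many sets $E$ cover $G\setminus\cN$, and (iii) is proved.

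Assume {\bf Q} and let $H\in\mathcal L$ be scalar. By Lemma \ref{l:log}, the extensions of $\eta^\ep H(\mu^\ep)$ converge weakly in $H^1(G)$ to $H(\mu^0)$, and $H(\mu^\ep)\nabla\eta^\ep\to0$ in $L^1$. Hence, along a subsequence and for some $\theta\in L^2(G;\mathcal V_{\rm pot})$,
\[
\one_{G_\ep}\eta^\ep\nabla H(\mu^\ep)\ts\one_\cF\big(\nabla H(\mu^0)+\theta\big).
\]
The $L^2$ norm of the left side is at most $C\,\mathrm{Lip}(H)$. Multiplying the limit by $\varphi^k$ and taking expectations, we obtain $\|\nabla H(\mu^0)\|_{L^2(G)}\le C\,\mathrm{Lip}(H)$. Take $H(m)=\min(|m|,k)$. By Poincar\'e's inequality, $\min(|\mu^0|,k)$ is bounded in $L^2(G)$ uniformly in $k$. So $|\cN|=0$ and $\mu^0\in L^2(G)^N$. Finally take $H(m)=m_j\chi(|m|/k)$, with $\chi$ as in Section \ref{s3}. These functions have bounded Lipschitz constants, and $k\to\infty$ gives (iv).
\end{proof}

\section{Scale separation and Onsager's relations}\label{s5}

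\begin{proposition}\label{p:ons}
Problem \eqref{cell} has a unique solution. The tensor $\cB(m)$ defined by
\[
-\cB(m)\xi=\Big(\E v,\ \big\{\E\big[n_{j,m}\big(v-\Pe_j^{-1}(\xi_j+\theta_j)\big)\big]\big\}_{1\le j\le N}\Big)
\]
is symmetric and positive definite. It is locally Lipschitz in $m$.
\end{proposition}

\begin{proof}
For fixed $m$ this is the tensor of \cite{MP}, and the algebra is that of \cite{AMP,MP}. Subtract the ionic equations in \eqref{cell} from the first one. The coupling terms are skew, so the resulting form is coercive on $\cW\times X^N$. Its coefficients $n_{j,m}\in L^\infty(\Omega)$ are locally Lipschitz in $m$ by Proposition \ref{p:PB}(b). This gives existence, uniqueness and the Lipschitz dependence.

Let $(v',\theta')$ correspond to $\xi'$. Take $\vartheta=\theta_j'$ in the problem for $\xi$, and $\varphi=v$ in the problem for $\xi'$. We obtain
\begin{equation}\label{sym}
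\cB(m)\xi\cdot\xi'=\E\Big[\nabla_\omega v:\nabla_\omega v'+\sum_j\Pe_j^{-1}n_{j,m}(\xi_j+\theta_j)\cdot(\xi_j'+\theta_j')\Big].
\end{equation}
So $\cB(m)$ is symmetric and nonnegative. If $\cB(m)\xi\cdot\xi=0$, then $v=0$ and $\xi_j+\theta_j=0$ on $\cF$. Multiplying by $\varphi^k$ and taking expectations gives $\xi_j=0$ for $j\ge1$. Then \eqref{cell} with $\varphi=\varphi^k$ gives $\xi_0=0$.
\end{proof}

For a limit as in Theorem \ref{th:main}, write
\[
\cJ=(\E\bu^0,\E\bj_1^0,\dots,\E\bj_N^0),\qquad \xi=(\nabla P^0+\bff,\nabla\mu^0).
\]
Lemma \ref{l:prod} identifies the two-scale limits of $\one_{E_\ep}\ep\nabla\bu^\ep$ and $\one_{E_\ep}(n_j^\ep)^{1/2}\nabla\mu_j^\ep$. Lower semicontinuity of the norms and \eqref{sym} give
\begin{equation}\label{lsc}
\int_E\cB(\mu^0)\xi\cdot\xi\le\liminf_{\ep\to0}\int_{E_\ep}D^\ep .
\end{equation}

\begin{corollary}\label{cor:hom}
In Theorem \ref{th:main}, $(\bu^\ep,\bj_1^\ep,\dots,\bj_N^\ep)\rightharpoonup\cJ$ in $L^{6/5}(G)$, and $\cJ=-\cB(\mu^0)\xi$ a.e.\ in $G\setminus\cN$. Under {\bf Q}, for data of any size, $(P^0,\mu^0)\in W^{1,3/2}(G)\times H^1(G)^N$ is a weak solution of \eqref{hom}, and
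\[
\int_G\cB(\mu^0)\xi\cdot\xi\le-\int_G\cJ\cdot(\bff,\nabla\mu^b).
\]
\end{corollary}

\begin{proof}
Take expectations in Theorem \ref{th:main}(iii), and use (ii) and (iv). For the inequality, pass to the limit in \eqref{energy} with $\mu^*=\mu^b$, apply \eqref{lsc}, and let the ball $B$ increase to $\R^N$.
\end{proof}

\section{Uniqueness of the limit and convergence of the energies near equilibrium}\label{s6}

In this section {\bf Q} is not assumed. Fix $m\in\R^N$ and a bound for the $W^{1,\infty}$ norm of $\Psi^b$. The distance from equilibrium is measured by
\[
\delta=\|\bff\|_{W^{1,4}(G)}+\|\mu^b-m\|_{W^{2,4}(G)} .
\]
Let $(P^{\rm lin},\mu^{\rm lin})$ solve \eqref{hom} with $\cB(\mu^0)$ replaced by $\cB(m)$. All pressures have mean zero.

\begin{theorem}\label{th:small}
Assume {\bf R1}--{\bf R5}. There is a deterministic $\delta_0>0$ such that, for $\delta\le\delta_0$, problem \eqref{hom} has a solution $(\bar P,\bar\mu)$ with
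\begin{equation}\label{small}
\|(\bar P,\bar\mu-m)\|_{W^{2,4}}\le C\delta,\qquad \|(\bar P-P^{\rm lin},\bar\mu-\mu^{\rm lin})\|_{W^{2,4}}\le C\delta^2 .
\end{equation}
Every limit in Theorem \ref{th:main} has $|\cN|=0$ and $(P^0,\mu^0)=(\bar P,\bar\mu)$. Consequently, for every $\omega\in\Omega_0$ and any choice of solutions, the convergences in that theorem hold as $\ep\to0$ without extraction. Moreover,
\begin{equation}\label{enconv}
\cD^\ep\to\int_G\cB(\bar\mu)\bar\xi\cdot\bar\xi,\qquad\text{where }\bar\xi=(\nabla\bar P+\bff,\nabla\bar\mu).
\end{equation}
\end{theorem}

\begin{proof}
We take $\delta_0\le1$, so that all constants are independent of $\delta$.

\underline{Step 1: the regular solution.} For $\mathbf h\in W^{1,4}$, consider the problem of finding $(P,\mu)$ with $\mu=\mu^b$ on $\partial G$ and
\[
\int_G\big(\cB(m)(\nabla P+\bff,\nabla\mu)+\mathbf h\big)\cdot\nabla\Phi=0\qquad\text{for all }\Phi\in H^1(G)\times H_0^1(G)^N .
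\]
The coefficients are constant and the form is coercive on all gradients. The system is therefore elliptic and its boundary conditions are complementing. The $L^p$ estimates of \cite{ADN} give $\|(P,\mu-m)\|_{W^{2,4}}\le C_1(\delta+\|\mathbf h\|_{W^{1,4}})$.

Given $(\hat P,\hat\mu)$ with $\|(\hat P,\hat\mu-m)\|_{W^{2,4}}\le2C_1\delta$, take $\mathbf h=(\cB(\hat\mu)-\cB(m))(\nabla\hat P+\bff,\nabla\hat\mu)$. Since $\cB$ is locally Lipschitz and $W^{1,4}\subset L^\infty$, we have $\|\mathbf h\|_{W^{1,4}}\le C\delta^2$. For small $\delta$, the map $(\hat P,\hat\mu)\mapsto(P,\mu)$ preserves this ball, which is closed in $H^1$, and has Lipschitz constant $C\delta<1$ in $H^1$. Its fixed point satisfies \eqref{small}. In particular $|\bar\xi|\le C\delta$, and we may assume $|\bar\mu-m|\le1/2$.

\underline{Step 2: the region far from equilibrium.} Consider any limit in Theorem \ref{th:main}. In \eqref{sets} let $B$ have centre $m$ and radius in $(2,3)$, and let $R=|m|+4$. Put $E'=G\setminus E$, which contains $\cN$, and $E_\ep'=G_\ep\setminus E_\ep$. Along a subsequence, $\int_{E_\ep'}D^\ep$ has a limit $\gamma$. We claim that
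\begin{equation}\label{bad}
\int_{E'}\big(|\cJ|+|\nabla P^0+\bff|\big)\le C\big(|E'|+\gamma\big).
\end{equation}
On $E_\ep$ we have $S^\ep\le C$. So for a fixed large $\lambda$, \eqref{v3} gives $\limsup\|(n_j^\ep-8\lambda)_+\|_{L^3}\le C\gamma$. By equi-integrability, $E'$ may be exchanged with $E_\ep'$ in the following integral, and the Cauchy--Schwarz inequality gives
\[
\limsup_{\ep\to0}\int_{E'}\Big(\ep|\nabla\bu^\ep|+\sum_jn_j^\ep|\nabla\mu_j^\ep|\Big)\le C\gamma^{1/2}\big(|E'|+\gamma\big)^{1/2}\le C\big(|E'|+\gamma\big).
\]
Apply (G2) with $s=1$ to $\zeta\bu^\ep$ for smooth $\zeta\ge0$. Along a subsequence, the weak $L^2$ limit of $|\bu^\ep|$ is then a.e.\ at most $C$ times that of $\ep|\nabla\bu^\ep|$. So the same bound holds for $\int_{E'}|\bu^\ep|$. It holds for $\int_{E'}n_j^\ep|\bu^\ep|$ too, because $n_j^\ep\le8\lambda+(n_j^\ep-8\lambda)_+$ and $\|\bu^\ep\|_{L^2}\le C$. This proves \eqref{bad} for $\cJ$. For the pressure, use \eqref{lim} with $\varphi=\varphi^k$. Since $\varphi^k$ and $\nabla_\omega\varphi^k$ are bounded,
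\[
\int_{E'}|\nabla P^0+\bff|\le C\limsup_{\ep\to0}\int_{E'}\big(\ep|\nabla\bu^\ep|+|\bg^\ep|\big),
\]
and \eqref{bad} follows.

\underline{Step 3: relative energy.} Use \eqref{energy} with $\mu^*=\bar\mu$, together with $\int\bu^\ep\cdot\nabla\bar P=0$. This gives
\begin{equation}\label{limD}
\cD^\ep\to-\int_G\cJ\cdot\bar\xi .
\end{equation}
By \eqref{lsc}, $\xi\in L^2(E)$. Since $\cJ=-\cB(\mu^0)\xi$ on $E$, \eqref{lsc}, \eqref{bad} and \eqref{limD} yield
\begin{equation}\label{ws1}
\int_E\cB(\mu^0)\xi\cdot(\xi-\bar\xi)+\gamma\le C\delta\big(|E'|+\gamma\big).
\end{equation}

Let $a=\min\{|\mu^0-\bar\mu|,1\}$, with $a=1$ on $\cN$. It equals $1$ where $|\mu^0-m|\ge2$, so it is a Lipschitz function of $\bar\mu$ and of finitely many $H(\mu^0)$, $H\in\mathcal L$. Hence $a\in H_0^1(G)$ and $|\nabla a|\le\one_E|\xi-\bar\xi|$. By Poincar\'e's inequality,
\begin{equation}\label{poin}
|E'|\le\int_Ga^2\le C\int_E|\xi-\bar\xi|^2 .
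\end{equation}
Take a Lipschitz map $H$ equal to the identity within distance $1$ of $m$, and equal to $m$ beyond distance $2$. Set $\hat\xi=(\nabla P^0+\bff,\nabla H(\mu^0))$. Testing the equations for $(\bar P,\bar\mu)$ with $(P^0-\bar P,H(\mu^0)-\bar\mu)$ gives $\int_G\cB(\bar\mu)\bar\xi\cdot(\hat\xi-\bar\xi)=0$.

On $E'$ we have $\nabla H(\mu^0)=0$. On $E$, the field $\hat\xi-\xi$ vanishes unless $|\mu^0-m|>1$, in which case $a\ge1/2$. So $|\hat\xi-\xi|\le C(a|\xi-\bar\xi|+a^2)$ on $E$. With \eqref{bad} and \eqref{poin} we obtain
\begin{equation}\label{ws2}
\Big|\int_E\cB(\bar\mu)\bar\xi\cdot(\xi-\bar\xi)\Big|\le C\delta\Big(\gamma+\int_E|\xi-\bar\xi|^2\Big).
\end{equation}
On $E$, the tensor $\cB(\mu^0)$ is uniformly positive definite and $|\cB(\mu^0)-\cB(\bar\mu)|\le Ca$. Combining \eqref{ws1}--\eqref{ws2}, we arrive at
\[
c\int_E|\xi-\bar\xi|^2+\gamma\le C\delta\Big(\gamma+\int_E|\xi-\bar\xi|^2\Big).
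\]
For small $\delta_0$ this forces $\xi=\bar\xi$ on $E$. Then $a=0$ and $|E'|=0$ by \eqref{poin}. Thus $|\cN|=0$ and $(P^0,\mu^0)=(\bar P,\bar\mu)$. By Proposition \ref{p:ons}, $\bu^0$ and $\bj_j^0$ are determined as well. Hence the whole family converges, and \eqref{limD} becomes \eqref{enconv}.
\end{proof}

\begin{remark}
Take $m_j=\ln n_j^c$ and $\mu_j^b=m_j-z_j\Psi^{ext}$. The substitution $\mu_j^{\rm lin}=m_j-z_j(\Phi_j^0+\Psi^{ext})$ turns the problem for $(P^{\rm lin},\mu^{\rm lin})$ into the homogenized problem of \cite{MP}. So \eqref{small} shows that linearization and homogenization commute. This justifies the O'Brien--White approximation at the macroscopic scale, with an error quadratic in the applied forces.
\end{remark}

\end{document}
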